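# Distribution-free estimation and inference for the out-of-sample Sharpe ratio in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Cao and Wang proved consistency of an in-sample estimator of the out-of-sample Sharpe ratio of a regularized Markowitz portfolio. We remove their conditions on diverging eigenvalues, weaken their moment condition, and obtain the optimal rate. We then drop the assumption of independent coordinates. Their estimator can fail without it, but its leave-one-out version does not. For this version we prove a central limit theorem with a closed-form variance estimator, for known or estimated means. The only distributional assumption, beyond i.i.d. sampling, is a bound on the standardized $(4+\varepsilon)$-th moments of portfolio returns. This answers both questions they left open.

## 1. Setting and previous results

Let $x_1,\dots,x_n\in\mathbb R^p$ be i.i.d. excess returns with mean $\mu$ and covariance $\Sigma\succ0$. Let $Q\succeq0$ be deterministic. The dimension, $Q$ and the law of the returns may depend on $n$.

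Suppose first that $\mu$ is known. Let $X$ have rows $(x_i-\mu)^\top$, and put
$$
\hat\Sigma=\frac{X^\top X}{n},\qquad R=(\hat\Sigma+Q)^{-1},\qquad M=I_n-\frac{XRX^\top}{n},\qquad \bar M=\frac{\operatorname{tr}M}{n}.\tag{1}
$$
For a deterministic nonzero $A\succeq0$, define
$$
SR=\frac{\operatorname{tr}(RA)}{\sqrt T},\qquad T=\operatorname{tr}(R\Sigma RA).
$$
When $A=\mu\mu^\top$, this is the out-of-sample Sharpe ratio of the portfolio $R\mu$. The estimators $\widehat{SR}_{\rm gcv}$ and $\widehat{SR}_{\rm loo}$ replace $T$ by
$$
T_{\rm gcv}=\frac{\operatorname{tr}(R\hat\Sigma RA)}{\bar M^2},\qquad 
T_{\rm loo}=\frac1n\sum_{i}\frac{(x_i-\mu)^\top RAR\,(x_i-\mu)}{M_{ii}^2}.
$$
These are forms of generalized and leave-one-out cross-validation. Undefined quantities may be given arbitrary values.

The main theorem of Meng, Cao and Wang [1] states that $\widehat{SR}_{\rm gcv}/SR\to1$ almost surely under the following conditions.

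- The coordinates of $\Sigma^{-1/2}(x_i-\mu)$ are i.i.d. with $8+\varepsilon$ moments.
- $p/n\to c_0\in(0,\infty)$, $\operatorname{tr}\Sigma\le Cp$ and $\Sigma\succeq cI$.
- If $c_0\ge1$, only a fixed number $k$ of eigenvalues diverge, and they satisfy $\lambda_1\le C\lambda_k^2$.
- $Q$ is a nonzero nonnegative combination of matrices comparable to $I$ and to $\Sigma$, or else $Q=0$ and $c_0<1$.

(They write $c_0/p$ for the factor $1/n$ in $\bar M=1-\operatorname{tr}(\hat\Sigma R)/n$, which does not affect consistency.) They leave two questions open: the limiting distribution, and the case of an unknown mean with non-Gaussian returns.

The strongest related results that I know of are the following.

- **Generalized cross-validation.** Consistency results include [2, 3]. Bellec [4] obtains the rate $n^{-1/2}$ for Gaussian designs. Misiakiewicz and Saeed [5] obtain it up to logarithms, without dimension restrictions, under Hanson–Wright-type concentration. Stark and Dörnemann [6] obtain it with four moments, and almost sure convergence with eight. They assume independent coordinates, bounded $\|\Sigma\|$, $p\asymp n$ and a scalar penalty. They also report a gap in the proof of the Rubio–Mestre theorem on which [1] relies. We do not use that theorem.
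- **Leave-one-out.** Mean-square bounds appear in [7]. Lu, Goodhill and Hu [8] obtain the rate $n^{-1/2}$ for polynomial spectral filters, for designs with bounded sample spectrum, including bounded elliptical ones. Leave-one-out portfolio returns are used for shrinkage in [9].
- **Limit laws.** The Gaussian case with $Q=0$ is treated in [10]. The general central limit theorems [11, 12] for cross-validation rest on stability conditions. The condition in [12] makes the covariance between different losses negligible, which it is not here. See [13] for cross-fitting and [14] for logistic models.

I know of no earlier central limit theorem for these estimators with regularization and $p\asymp n$.

## 2. Results

Write $\|\cdot\|_q$ for the $L^q$ norm and $|\cdot|$ for the Euclidean or Frobenius norm. The constants $c,C>0$ depend only on the constants in the assumptions, and $n$ is large. Fix $q>2$.

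**(M)** $\|u^\top(x_1-\mu)\|_q\le K(u^\top\Sigma u)^{1/2}$ for all $u\in\mathbb R^p$.

**(I)** The coordinates of $\Sigma^{-1/2}(x_1-\mu)$ are independent. *We assume this only where stated.*

**(D)** $\operatorname{tr}\Sigma(\Sigma+\lambda Q)^{-1}\le\vartheta n$ for some constants $\lambda>0$ and $0<\vartheta<\vartheta_0$. Here $\vartheta_0=1$ under (I). Otherwise $\vartheta_0=\vartheta_0(q,K)>0$ is given by Lemma 5.

Under (I), condition (M) is equivalent to a bound on the $q$-th moments of the coordinates, by Rosenthal's inequality.

Condition (D) holds whenever $\operatorname{tr}(\Sigma Q^{-1})=O(n)$: take $\lambda$ large. This bound is needed only after discarding $o(n)$ eigenvalues of $\Sigma Q^{-1}$, of any size. Under (I), condition (D) also holds for every $Q$ if $\limsup p/n<1$.

Call a random sequence $\delta_n$ **small** if

1. $\delta_n\to0$ in probability;
2. $\mathbb E\min(1,|\delta_n|)\le Cn^{-1/2}$ when $q\ge4$;
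3. $\sum_n\mathbb P(|\delta_n|>\varepsilon)<\infty$ for every $\varepsilon>0$ when $q>4$, so that $\delta_n\to0$ almost surely.

**Theorem 1 (consistency and rate).** *Assume (M) and (D). For every sequence of nonzero $A\succeq0$, the error $\widehat{SR}_{\rm loo}/SR-1$ is small. Under (I), $\widehat{SR}_{\rm gcv}/SR-1$ is small too.*

The hypotheses of [1] imply (M), (I) and (D), so Theorem 1 contains their main theorem. Their statement about $\widehat{SR}-SR$ follows because $SR^2\le\operatorname{tr}(\Sigma^{-1}A)$. No condition on the number or relative size of the spikes remains. The $8+\varepsilon$ moments become $2+\varepsilon$ for consistency, $4$ for the rate, and $4+\varepsilon$ for almost sure convergence.

For the limit theorems, write $W_n\approx\mathcal N(0,\hat\sigma^2)$ if there is a bounded deterministic sequence $\sigma_n\geq0$ such that
$$
\hat\sigma^2-\sigma_n^2\to0\ \text{ in probability},\qquad \mathbb Ee^{\mathrm itW_n}-e^{-t^2\sigma_n^2/2}\to0\ \text{ for all }t .
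$$
If $\liminf\sigma_n>0$, this implies $W_n/\hat\sigma\Rightarrow\mathcal N(0,1)$. Put
$$
N_{ij}=\frac{M_{ij}^2}{M_{ii}M_{jj}} .
$$

**Theorem 2 (limit law).** *Assume (M) with $q>4$ and (D), and let $A=\mu\mu^\top\neq0$. Put $u_i=(x_i-\mu)^\top R\mu/(M_{ii}\sqrt{T_{\rm loo}})$. Then*
$$
\sqrt n\Big(\frac{\widehat{SR}_{\rm loo}}{SR}-1\Big)\approx\mathcal N(0,\hat\sigma^2),\qquad 
\hat\sigma^2=\frac1{4n}\sum_i(u_i^2-1)^2+\frac1n\sum_{i\ne j}u_i^2u_j^2N_{ij}.
$$
*Under (I), the same holds for $\widehat{SR}_{\rm gcv}$.*

Now let $\mu$ be unknown. Let $\hat\mu$ be the sample mean and $\hat\Sigma_c$ the centered sample covariance with divisor $n$. Put $R_c=(\hat\Sigma_c+Q)^{-1}$, and define $R$ and $M$ by (1) with the *uncentered* rows $x_i^\top$.

The portfolio $\pi=R\hat\mu$ is a positive multiple of the usual portfolio $R_c\hat\mu$. Its Sharpe ratio is $SR=\mu^\top\pi/\sqrt{\pi^\top\Sigma\pi}$. Put $e_i=(1-x_i^\top\pi)/M_{ii}$, and let $\bar e$ and $\hat s^2$ be the empirical mean and variance of the $e_i$. Define
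$$
\widehat{SR}_{\rm loo}=\frac{1-\bar e}{\hat s},\qquad 
\widehat{SR}_{\rm gcv}=\frac{(1+\hat\mu^\top R_c\hat\mu)\kappa_c-1}{(\hat\mu^\top R_c\hat\Sigma_cR_c\hat\mu)^{1/2}},\qquad \kappa_c=1-\frac{\operatorname{tr}\hat\Sigma_cR_c}{n}.
$$
The second estimator is the one that [1] proves ratio-consistent for Gaussian returns. Their hypotheses imply

**(U)** $Q\preceq C\Sigma$ and $c\le\mu^\top\Sigma^{-1}\mu\le C$.

**Theorem 3 (unknown mean).** *Assume (M), (D) and (U).*

*(a) The error $\widehat{SR}_{\rm loo}-SR$ is $o_P(1)$, and it is $O_P(n^{-1/2})$ if $q\ge4$. If $q>4$, then $\sqrt n(\widehat{SR}_{\rm loo}-SR)\approx\mathcal N(0,\hat\sigma^2)$, where*
$$
\hat\sigma^2=\frac1n\sum_i\Big(u_i-\tfrac12\widehat{SR}_{\rm loo}(u_i^2-1)\Big)^2+\frac1n\sum_{i\ne j}a_ia_jN_{ij},
$$
*with $u_i=(\bar e-e_i)/\hat s$ and $a_i=e_i(1-\widehat{SR}_{\rm loo}u_i)/\hat s$.*

*(b) Under (I), $\widehat{SR}_{\rm gcv}/SR-1$ is small.*

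In Theorems 2 and 3 we have $\liminf\sigma_n>0$ if every portfolio return satisfies
$$
\text{kurtosis}-1-\text{skewness}^2\ge c.\tag{2}
$$
The left side is always nonnegative and vanishes only for two-point laws. Under (2), the theorems therefore give asymptotically exact confidence intervals for $SR$.

**Proposition 4 (sharpness).** *Let the mean be known.*

*(a) No estimator has relative error $o_P(n^{-1/2})$ uniformly, even over Gaussian models with $Q=I$, $I\preceq\Sigma\preceq2I$ and any prescribed $p=O(n)$.*

*(b) Without (I), there is a model satisfying (M) for every $q$, and (D), in which $\widehat{SR}_{\rm gcv}/SR\ge3/2-o_P(1)$.*

*(c) For $\widehat{SR}_{\rm gcv}$ under (I), the value $\vartheta=1$ cannot be allowed, and the rate $n^{-1/2}$ can fail for every $q<4$.*

Our results concern one sequence of penalties at a time. They do not include the uniformity over penalties in [3, 5, 6], the ridgeless limit in [5], or the faster rates of [6] for $A$ of high rank.

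## 3. A ridge regression model

All three theorems reduce to the following model. Let $\omega_i=(z_i,y_i)$ be i.i.d. copies of $(z,y)\in\mathbb R^p\times\mathbb R$ with
$$
\mathbb Ezz^\top=I,\qquad\|u^\top z\|_q\le K|u|,\qquad\|y\|_q\le K .
$$
No relation between $y$ and $z$ is assumed. Let $B\succeq0$ satisfy $\operatorname{tr}(I+\lambda B/n)^{-1}\le\vartheta n$ with $\vartheta<\vartheta_0$, and let $|w_0|\le1$. Let $Z$ have rows $z_i^\top$, let $\mathbf y=(y_i)$, and put
$$
H=B+Z^\top Z,\quad G=H^{-1},\quad w=G\big((B+nI)w_0+Z^\top\mathbf y\big),\quad M=I-ZGZ^\top .
$$
A superscript lists deleted observations, with $n$, $B$ and $w_0$ kept fixed. The operator $\mathbb E_i$ integrates over $\omega_i$.

In this model, (I) means that $z=\nu+\Gamma\xi$, where $\xi$ has independent standardized coordinates with $\|\xi_k\|_q\le K$. In that case every deterministic symmetric $P$ satisfies
$$
\|z^\top Pz-\operatorname{tr}P\|_{q/2}\le C\Big(\sum_k|\lambda_k(P)|^s\Big)^{1/s},\qquad s=\min(q/2,2).\tag{3}
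$$
For $q\ge4$, this is the standard quadratic-form bound [15, Lemma B.26], with Rosenthal's inequality for the term linear in $\xi$. For $q<4$, apply the von Bahr–Esseen inequality to the diagonal terms and bound the other terms in $L^2$.

**Lemma 5.** *There is a constant $L$ such that, with probability at least $1-Ce^{-cn}$, every set $S$ of at most five indices satisfies*
$$
H^S\succ0,\qquad\|G^S\|\le L/n,\qquad\operatorname{tr}G^S\le L.\tag{4}
$$

*Proof.* We adapt the barrier method of [16, 17]. Fix a small $\tau\le1/\lambda$ and put $\phi=\vartheta/\tau$. Let $H_k=B+\sum_{i\le k}z_iz_i^\top$. We construct nondecreasing numbers $\ell_k$ such that
$$
P_k=(H_k-\ell_kI)^{-1}\succ0,\qquad \operatorname{tr}P_k\le\phi.
$$
The assumption on $B$ allows $\ell_0=-\tau n$.

Write $P=P_k$ and $z=z_{k+1}$. For a constant $b_0$ chosen below, put
$$
a=z^\top Pz,\qquad b=\min\Big(b_0,\frac{z^\top P^2z}{\operatorname{tr}P^2}\Big),\qquad\delta=\frac b{1+a+2\|P\|b},\qquad \ell_{k+1}=\ell_k+\delta .
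$$
Let $\rho=1-\delta\|P\|\ge1/2$ and $P'=(H_k-\ell_{k+1}I)^{-1}$. Then $P'$ commutes with $P$, and $P\preceq P'\preceq P/\rho$. By the Sherman–Morrison formula,
$$
\operatorname{tr}P_{k+1}-\operatorname{tr}P=\delta\operatorname{tr}PP'-\frac{z^\top P'^2z}{1+z^\top P'z}\le\Big(\frac\delta\rho-\frac{b\rho}{1+a}\Big)\operatorname{tr}P^2\le0,
$$
because $b\rho^2\ge b(1-2\delta\|P\|)=\delta(1+a)$. So the construction continues.

Condition on $z_1,\dots,z_k$. The ratio $z^\top P^2z/\operatorname{tr}P^2$ has mean $1$ and $L^{q/2}$ norm at most $K^2$. Given $\varepsilon\in(0,1)$, we can therefore choose $b_0=b_0(\varepsilon,q,K)$ so that $\mathbb Eb\ge1-\varepsilon$. Cauchy–Schwarz gives
$$
\mathbb E\delta\ \ge\ \frac{(1-\varepsilon)^2}{1+\mathbb E[ab]+2b_0\|P\|}\ \ge\ \frac{(1-\varepsilon)^2}{1+3b_0\phi}.\tag{5}
$$

In the general case take $\varepsilon=1/2$ and $\vartheta_0=1/(12b_0)$. The last expression in (5) equals $\tau/(4\tau+\vartheta/\vartheta_0)$, which exceeds $\tau$ for small $\tau$. Since $0\le\delta\le b_0$, Azuma's inequality gives $\ell_{n-5}\ge cn$ except with exponentially small probability.

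Under (I), choose $\varepsilon$ and $\tau$ with $(1-\varepsilon)^3>\tau+\vartheta$. While $\ell_k\le-\sqrt n$, we have $\|P\|\le n^{-1/2}$, so (3) gives $\mathbb E[ab]\le\phi+o(1)$. The first bound in (5) is then at least $(1-\varepsilon)^2\tau/(\tau+\vartheta)-o(1)$. By Azuma's inequality, $\ell_k$ passes $-\sqrt n$ within $(1-\varepsilon)n$ steps. By the second bound in (5), the remaining steps give $\ell_{n-5}\ge cn$. Both statements fail with exponentially small probability.

In either case $H_{n-5}\succeq cnI$ and $\operatorname{tr}H_{n-5}^{-1}\le\phi$. Monotonicity and a union bound over $S$ finish the proof. ∎

Let $\Omega$ be the event in Lemma 5. Whenever a set $S$ violates (4), redefine $G^S=0$ and $w^S=0$. These quantities remain independent of the observations in $S$, and nothing changes on $\Omega$. All estimates below also hold after deleting observations, as long as at most five are deleted in total.

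Since $GZ^\top ZG\preceq G$, we have
$$
\|GZ^\top\|\le\sqrt{L/n}.\tag{6}
$$
Before the redefinition, $w=w_0+nGw_0+GZ^\top(\mathbf y-Zw_0)$. Hence
$$
1+|w^S|\le\Lambda,\qquad\text{where}\quad\Lambda^2=C\Big(1+\frac1n\sum_i|y_i-z_i^\top w_0|^2\Big),\quad\|\Lambda\|_q\le C .
$$
Define
$$
e_i=y_i-z_i^\top w^i,\qquad h_i=z_i^\top G^iz_i,\qquad d_i=w-w^i .
$$
Then $\|e_i\|_q\le C$. On $\Omega$, the Sherman–Morrison formula gives
$$
G-G^i=-Gz_iz_i^\top G^i,\qquad d_i=Gz_ie_i=\frac{G^iz_ie_i}{1+h_i},\qquad M_{ii}=\frac1{1+h_i},\qquad y_i-z_i^\top w=M_{ii}e_i .\tag{7}
$$
Moreover, $G^i-G$ is then positive semidefinite with trace at most $L/n$.

**Lemma 6.** *Let $X_1,\dots,X_n$ be functions of the $\omega$'s and possibly of further independent randomness. For $j\ne i$, let $X_i^j$ be a variable that does not depend on $\omega_j$. Put $\alpha_s=\max\|X_i\|_s$ and $\beta_s=\max\|X_i-X_i^j\|_s$.*

*(a) If $\mathbb E_iX_i=0$ for all $i$, then $\|\sum X_i\|_2^2\le n\alpha_2^2+n^2\beta_2^2$.*

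*(b) If $\mathbb E_iX_i=0$ for all $i$ and $s\ge2$, then $\|\sum X_i\|_s\le C_s(\sqrt n\,\alpha_s+n\beta_s\log n)$.*

*(c) If $\alpha_s=O(1)$ for some $s>1$, and $X_i-X_i^j\to0$ in probability uniformly in $i\neq j$, then $\frac1n\sum(X_i-\mathbb E_iX_i)\to0$ in $L^1$.*

*Proof.* (a) For $i\ne j$, we have $\mathbb EX_iX_j=\mathbb E(X_i-\mathbb E_jX_i)(X_j-\mathbb E_iX_j)\le\beta_2^2$.

(b) This is the dyadic argument of [18]. Pad with zeros so that $n=2^k$. Let $X_{i,l}$ be $X_i$ integrated over the other observations in the dyadic block of length $2^l$ containing $i$.

The difference $X_{i,l}-X_{i,l+1}$ is a sum of $2^l$ martingale differences of norm at most $2\beta_s$. By Burkholder's inequality, its norm is at most $C_s2^{l/2}\beta_s$. Within a block of length $2^l$, these differences are independent and centered given everything outside the block. Their sum thus has norm at most $C_s2^l\beta_s$. Add over the $n/2^l$ blocks and the $k$ levels. Finally, $\|\sum_iX_{i,k}\|_s\le C_s\sqrt n\,\alpha_s$.

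(c) Clip $X_i$ and $X_i^j$ at $\pm t$, center them by $\mathbb E_i$, and apply (a). Then let $t\to\infty$, using uniform integrability. ∎

## 4. Rates

Call an event **typical** if the indicator of its complement is small. We use the following elementary facts.

- Sums of small sequences are small, and finite intersections of typical events are typical.
- A sequence dominated by a small sequence on a typical event is small.
- If $\delta_n$ is small, then $\{|\delta_n|\le c\}$ is typical.
- A centered average of i.i.d. variables bounded in $L^{q/2}$ is small.

In particular, $\Omega$ and $\{\Lambda\le C\}$ are typical.

In this section, when $y=0$, we allow $w_0$ and $w$ to be matrices, so that the $e_i$ are row vectors. Section 3 is unchanged, since $\|z^\top u\|_q\le K|u|$ also holds for matrices $u$ by Minkowski's inequality.

For a function $\psi$, put
$$
\Psi(u)=\mathbb E\psi(y-z^\top u),\qquad g_i=\psi(e_i)-\Psi(w^i),\qquad\Delta_jg_i=g_i-g_i^j .
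$$
Note that $\mathbb E_ig_i=0$.

**Proposition 7.** *Suppose $|\psi(0)|\le C$ and $|\psi(a)-\psi(b)|\le C(1+|a|+|b|)|a-b|$. Then $\frac1n\sum\psi(e_i)-\Psi(w)$ is small. If $q\ge4$, its $L^2$ norm is at most $Cn^{-1/2}$.*

*Under (I), the event $\{\bar M\ge c\}$ is typical, and $\frac1n\sum\psi(\tilde e_i)-\Psi(w)$ is small, where $\tilde e_i=M_{ii}e_i/\bar M$.*

*Proof.* The variables $g_i$, $\Psi(w)$ and $\Psi(w^i)$ are bounded in $L^{q/2}$. By (6) and (7), $|d_i|\le\sqrt{L/n}\,|e_i|$ on $\Omega$. So $\Delta_jg_i$ and $\Psi(w)-\Psi(w^i)$ tend to zero in probability. Lemma 6(c) and uniform integrability give convergence in probability.

Let $q\ge4$. Since $\|\Lambda^2-\mathbb E\Lambda^2\|_{q/2}\le Cn^{-1/2}$, we have $\|\Lambda^21_{\Omega^c}\|_{q/2}\le Cn^{-1/2}$. Splitting over $\Omega$ and its complement gives $\|\Lambda d_i\|_{q/2}\le Cn^{-1/2}$. Integrating first over $\omega_i$ in the first term below, we obtain
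$$
\|\Delta_jg_i\|_{q/2}+\|\Psi(w)-\Psi(w^i)\|_{q/2}\le C\|\Lambda d_j^i\|_{q/2}+C\|\Lambda d_i\|_{q/2}\le Cn^{-1/2}.\tag{8}
$$
By Lemma 6, the error has $L^2$ norm $O(n^{-1/2})$ and $L^{q/2}$ norm $O(n^{-1/2}\log n)$. For $q>4$, Markov's inequality gives summable tails.

Now assume (I). Put
$$
\kappa=\frac1{1+\operatorname{tr}G}\ge\frac1{1+L},\qquad\chi_i=h_i-\operatorname{tr}G^i,\qquad\eta_i=\min(1,|\chi_i|+L/n).
$$
On $\Omega$ we have $|M_{ii}-\kappa|\le\eta_i$. By (3) and (4), $\|\chi_i\|_{q/2}\to0$, and this norm is $O(n^{-1/2})$ if $q\ge4$. So the average $\bar\eta$ is small and $\{\bar M\ge c\}$ is typical. On these events,
$$
|\psi(\tilde e_i)-\psi(e_i)|\le C(\eta_i+\bar\eta)(1+|e_i|^2).
$$
By the first part, $\frac1n\sum|e_i|^2\le C$ on a typical event. It remains to show that $\Xi=\frac1n\sum\eta_i|e_i|^2$ is small.

Uniform integrability gives $\mathbb E\Xi\to0$. For $q\ge4$, Cauchy–Schwarz gives $\mathbb E\Xi\le Cn^{-1/2}$. For $q>4$ and fixed $t>0$, use
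$$
\Xi\le t\bar\eta+\frac1n\sum_i(|e_i|^2-t)_+ .
$$
By the first part, the last average is at most $C\Lambda^4/t$ plus a small term. Taking $t$ large shows that $\mathbb P(\Xi>\varepsilon)$ is summable. ∎

## 5. A central limit theorem for leave-one-out ridge regression

From now on $w$ is a vector, except in the proof of Theorem 1.

**Theorem 8.** *In the model of Section 3, let $q>4$. Let $\psi=\psi_n\in C^3(\mathbb R)$, with $\psi(0)$, $\psi'(0)$, $\psi''$ and $\psi'''$ uniformly bounded. Put $a(e)=e\psi'(e)$ and $\bar\psi=\frac1n\sum\psi(e_i)$. Then*
$$
\sqrt n\big(\bar\psi-\Psi(w)\big)\approx\mathcal N(0,\hat\sigma^2_\psi),\qquad
\hat\sigma_\psi^2=\frac1n\sum_i(\psi(e_i)-\bar\psi)^2+\frac1n\sum_{i\ne j}a(e_i)a(e_j)N_{ij}.
$$
*Moreover, $\operatorname{Var}\Psi(w)\le C/n$ and $\sigma_n^2\ge\mathbb E\operatorname{Var}(\psi(e_1)\mid w^1)-o(1)$.*

*Proof.* Fix $r\in(4,q)$. Each variable estimated below is polynomially bounded in a slightly higher $L^s$ norm than the one used. By Hölder's inequality, $\Omega^c$ then contributes exponentially little, so we use (7) freely.

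By (7),
$$
d_i-d_i^k=-Gz_k\,(z_k^\top d_i^k)-Gz_i\,(z_i^\top d_k^i).
$$
In each bracket the two vectors are independent. With (6), this gives
$$
\|d_i\|_r+\|e_i-e_i^k\|_r\le Cn^{-1/2},\qquad\|d_i-d_i^k\|_r\le C/n .\tag{9}
$$
If a vector $b$ does not depend on $\omega_i$, then $|b^\top d_i|\le|b^\top G^iz_i||e_i|$, so
$$
\|b^\top d_i\|_2\le C\|b\|_q/n .\tag{10}
$$
Let $F$ have bounded Hessian and satisfy $|\nabla F(u)|\le C(1+|u|)$. Taylor expansion at $w^i$, followed by the Efron–Stein inequality, gives
$$
\|F(w)-F(w^i)\|_2\le C/n,\qquad\operatorname{Var}F(w)\le C/n .\tag{11}
$$
This applies to $F=\Psi$. Hence
$$
\sqrt n(\bar\psi-\Psi(w))=W+o_P(1),\qquad W=n^{-1/2}\sum_i g_i.
$$
Put $\sigma_n^2=\mathbb EW^2$ and
$$
V_0=\frac1n\sum_ig_i^2,\qquad V_1=\frac1n\sum_{i\ne j}\Delta_jg_i\,\Delta_ig_j .
$$
For $i\ne j$, the products $g_i^jg_j$, $g_ig_j^i$ and $g_i^jg_j^i$ have mean zero. Therefore $\sigma_n^2=\mathbb E(V_0+V_1)$, which is bounded by (8).

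**Step 1: the variance estimator.** Let $\gamma_{ij}=z_i^\top G^{ij}z_j$. By (4), $\|\gamma_{ij}\|_q\le Cn^{-1/2}$. By Woodbury's formula, the $\{i,j\}$ block of $M$ is the inverse of
$$
\begin{pmatrix}1+h_i^j&\gamma_{ij}\\ \gamma_{ij}&1+h_j^i\end{pmatrix}.
$$
Together with (7), this shows that on $\Omega$
$$
N_{ij}=\frac{\gamma_{ij}^2}{(1+h_i^j)(1+h_j^i)}\le1,\qquad e_i-e_i^j=-\frac{\gamma_{ij}e_j^i}{1+h_j^i}.\tag{12}
$$
Use the first formula as the definition of $N_{ij}$ off $\Omega$, and put
$$
U_{ij}=n\,a(e_i^j)a(e_j^i)N_{ij}.
$$
By (11), (12) and Taylor expansion, both $n\Delta_jg_i\Delta_ig_j$ and $n\,a(e_i)a(e_j)N_{ij}1_\Omega$ equal $U_{ij}+o_P(1)$.

All three variables are bounded in $L^{q/4}$. For the first this follows from (8). For the other two, put
$$
\zeta_{ij}=\frac{(1+|e_j^i|)\,|\gamma_{ij}|}{(1+h_j^i)^{1/2}}.
$$
Integrating first over $z_i$ and using $|G^{ij}z_j|^2\le Lh_j^i/n$ gives $\|\zeta_{ij}\|_q\le Cn^{-1/2}$. The claim follows because, by (12),
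$$
|U_{ij}|\le Cn(1+|e_i^j|)^2\zeta_{ij}^2,\qquad|a(e_i)a(e_j)|N_{ij}1_\Omega\le C(1+|e_i|)^2(\zeta_{ij}+\zeta_{ji})^2 .
$$

Since $q>4$, the three variables differ by $o(1)$ in $L^1$. Also $\|\Psi(w^i)-\bar\psi\|_2\to0$. By exchangeability,
$$
V_1-n^{-2}\sum_{i\ne j}U_{ij}\to0\ \text{ in }L^1,\qquad\hat\sigma_\psi^2=V_0+V_1+o_P(1).\tag{13}
$$
As $\mathbb EV_0=\mathbb E\operatorname{Var}(\psi(e_1)\mid w^1)$, it remains to prove:

- (i) $V_0-\mathbb EV_0\to0$ and $V_1-\mathbb EV_1\to0$ in $L^1$;
- (ii) $\liminf\mathbb EV_1\ge0$;
- (iii) $\mathbb Ee^{\mathrm itW}-e^{-t^2\sigma_n^2/2}\to0$.

**Step 2: reduction to compact support.** Let $\varphi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\tau\ge1$, the function $\tilde\psi=\psi\cdot(1-\varphi(\cdot/\tau))$ satisfies
$$
|\tilde\psi(e)|\le Ce^21_{|e|\ge\tau},\qquad|\tilde\psi'(e)|\le C|e|1_{|e|\ge\tau}.
$$
By (9) and Hölder's inequality, the corresponding variables $\tilde g_i$ satisfy
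$$
\|\tilde g_i\|_2+\sqrt n\|\Delta_j\tilde g_i\|_2\le C\tau^{-c}.
$$
Removing $\tilde\psi$ therefore changes $W$ by $O(\tau^{-c})$ in $L^2$, by Lemma 6(a). It changes $V_0$ and $V_1$ by $O(\tau^{-c})$ in $L^1$. These bounds are uniform in $n$.

So it suffices to prove (i)–(iii) when $\psi$ is supported in a fixed interval. Then $g_i$, $a$, $a'$, $a''$ and the first three derivatives of $\psi$ are bounded. Constants may now depend on the interval.

**Step 3: proof of (i) and (ii).** With expectations over a fresh $(z,y)$, define
$$
\Phi_0(w)=\operatorname{Var}\psi(y-z^\top w),\qquad J=\mathbb E\Big[\frac{a(y-z^\top w)}{1+z^\top Gz}\,zz^\top\Big],\qquad\Phi_1(w,G)=n\operatorname{tr}(GJGJ).
$$
Here $\|J\|\le C$, and $\Phi_1=n|G^{1/2}JG^{1/2}|^2\ge0$. We have
$$
\mathbb E_ig_i^2=\Phi_0(w^i),\qquad \mathbb E_i\mathbb E_jU_{ij}=\Phi_1(w^{ij},G^{ij}).
$$
With (13), this proves (ii).

The variable $U_{12}$ is now bounded in $L^{q/2}$. Deleting observations 3 and 4 changes $G^{12}$ by $O(1/n)$ in trace norm and $w^{12}$ by $o_P(1)$. It therefore changes $\sqrt n\gamma_{12}$, $h_1^2$, $h_2^1$, $e_1^2$ and $e_2^1$ by $o_P(1)$, where the superscripts denote deletions. Hence $U_{12}-U_{12}^{34}\to0$ in $L^2$.

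The variables $U_{12}^{34}$ and $U_{34}^{12}$ are independent given $\omega_5,\dots,\omega_n$. Therefore
$$
\operatorname{Cov}(U_{12},U_{34})=\operatorname{Var}\Phi_1(w^{1234},G^{1234})+o(1).
$$
In the same way, $\operatorname{Cov}\big((g_1)^2,(g_2)^2\big)=\operatorname{Var}\Phi_0(w^{12})+o(1)$, which tends to zero by (11). Overlapping index pairs form a fraction $O(1/n)$ of all pairs. So (i) follows once we show that $\operatorname{Var}\Phi_1\to0$.

Let $(w,G,J)$ denote the values without observation $k$, and $(w',G',J')$ the values with it. Since $\operatorname{tr}(G-G')\le L/n$,
$$
\Phi_1(w',G')=n\operatorname{tr}(GJ'GJ')+O(1/n).
$$
Next, $J'-J=\mathbb E[\delta\,zz^\top]$, where
$$
\delta=-\frac{a'(y-z^\top w)}{1+z^\top Gz}\,z^\top d_k+O\big((z^\top d_k)^2+z^\top(G-G')z\big).
$$
By the fourth moment bound on $z$, we have $\|J'-J\|\le C(|d_k|+1/n)$. Expanding gives
$$
n\operatorname{tr}(GJ'GJ')-n\operatorname{tr}(GJGJ)=2\,\mathbb E\big[\delta\cdot nz^\top GJGz\big]+O\big(n|G|^2\|J'-J\|^2\big).
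$$
Here $n|G|^2\le L^2$. The matrix $nGJG$ has bounded trace norm, so $nz^\top GJGz$ has bounded $L^2$ norm. It follows that
$$
\Phi_1(w',G')-\Phi_1(w,G)=b^\top d_k+O(|d_k|^2+1/n),
$$
where $|b|\le C$ and $b$ does not depend on $\omega_k$. By (9) and (10), this difference has $L^2$ norm $O(1/n)$. The Efron–Stein inequality gives $\operatorname{Var}\Phi_1=O(1/n)$, which proves (i).

**Step 4: a cross term.** Put
$$
V_2=\frac1n\sum_jY_j,\qquad Y_j=\sum_{i\ne j}g_i^j\,\Delta_ig_j.
$$
We show that $V_2\to0$ in $L^2$. Since $\mathbb E_jY_j=0$, Lemma 6(a) reduces this to showing $\|Y_j\|_2\le C$ and $\|Y_j-Y_j^k\|_2\to0$.

Fix $j$. In this step we suppress the superscript $j$, so that $\omega_j$ is a fresh observation. Put $f(u)=\psi(y_j-z_j^\top u)-\Psi(u)$ and $v=\sum_ig_id_i$. Then
$$
Y_j=\sum_ig_i\big(f(w)-f(w-d_i)\big)=f'(w)[v]-\frac12\sum_ig_if''(w)[d_i,d_i]+o_{L^2}(1).
$$
Indeed, by (9), $n$ times each Taylor remainder is bounded in $L^{r/2}$ and tends to zero in probability.

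Also by (9), each $ng_if''(w)[d_i,d_i]$ is bounded in $L^{r/2}$ and changes by $o_P(1)$ when an observation $k\ne i$ is deleted. The quadratic sum is thus bounded in $L^2$, and it changes by $o(1)$ in $L^2$.

For the linear term, put $b_i=g_ie_i$. Then $\|b_i\|_r\le C$ and $\|b_i-b_i^k\|_2\le Cn^{-1/2}$. By (7),
$$
v=G\sum_iz_ib_i,\qquad v-v^k=Gz_k(b_k-z_k^\top v^k)+G\sum_{i\ne k}z_i(b_i-b_i^k).
$$
By (6), $\|v\|_r\le C$ and $\|v-v^k\|_2\le Cn^{-1/2}$. Integrating first over $\omega_j$, we get $\|f'(w)[v]\|_2\le C$ and
$$
\|f'(w)[v]-f'(w^k)[v^k]\|_2\le C\|v-v^k\|_2+C\|d_k\|_4\|v^k\|_4\to0 .
$$
This proves that $V_2\to0$ in $L^2$.

In the same notation, $\Delta_ig_j=f'(w)[d_i]+O_{L^2}(1/n)$. So for distinct $i,j,k$, (9) gives
$$
\|\Delta_ig_j-(\Delta_ig_j)^k\|_2\le C\|d_i-d_i^k\|_2+C\|d_k\|_4\|d_i^k\|_4+C/n\le C/n .\tag{14}
$$

**Step 5: proof of (iii).** We use the characteristic-function form of Stein's method. Stein's method is also applied to cross-validation in [11, 13]. Put
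$$
D_i=g_i+\sum_{j\ne i}\Delta_ig_j.
$$
Lemma 6(a), with (8) and (14), gives $\|D_i\|_2\le C$. By definition, $\frac1n\sum_ig_iD_i=V_0+V_1+V_2$.

The variable $W-D_i/\sqrt n=n^{-1/2}\sum_{j\ne i}g_j^i$ does not depend on $\omega_i$. Since $\mathbb E_ig_i=0$ and $g_i$ is bounded,
$$
\begin{aligned}
\mathbb E[We^{\mathrm itW}]&=\frac1{\sqrt n}\sum_i\mathbb E\big[g_ie^{\mathrm itW}(1-e^{-\mathrm itD_i/\sqrt n})\big]\\
&=\mathrm it\,\mathbb E\big[(V_0+V_1+V_2)e^{\mathrm itW}\big]+O(t^2n^{-1/2}).
\end{aligned}
$$
By Steps 3 and 4, the function $\phi_n(t)=\mathbb Ee^{\mathrm itW}$ satisfies $\phi_n'(t)=-t\sigma_n^2\phi_n(t)+o(1)$, uniformly on compact sets. Integrating this equation gives (iii). ∎

## 6. Proofs of the portfolio theorems

### Proof of Theorem 1

Take
$$
z_i=\Sigma^{-1/2}(x_i-\mu),\quad y_i=0,\quad B=n\Sigma^{-1/2}Q\Sigma^{-1/2},\quad(B+nI)w_0=n\Sigma^{-1/2}A^{1/2}.
$$
The ratios in the theorem are unchanged when $A$ is rescaled, so we may assume $|w_0|=1$. On $\Omega$ we have $w=\Sigma^{1/2}RA^{1/2}$, and
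$$
T=|w|^2,\qquad T_{\rm loo}=\frac1n\sum|e_i|^2,\qquad T_{\rm gcv}=\frac1n\sum|\tilde e_i|^2 .
$$
By Proposition 7, $T_{\rm loo}-T$ is small. Under (I), so is $T_{\rm gcv}-T$. It remains to bound $T$ from below.

Let $u=n(B+nI)^{-1}w_0$. Then $|u|\le1$ and $|w_0-u|\le1$. The definition of $w$ gives
$$
w_0=w+(B+nI)^{-1}(Z^\top Z-nI)w.
$$
Take the inner product with $w_0$. By (7), $|Zw|^2\le nT_{\rm loo}$. So on the typical event $\Omega\cap\{|Zu|^2\le4n\}$,
$$
1=\langle w_0-u,w\rangle+\frac1n\langle Zu,Zw\rangle\le\sqrt T+2\sqrt{T_{\rm loo}} .
$$
Since $T_{\rm loo}-T$ is small, the event $\{T\ge1/16\}$ is typical. The theorem follows. ∎

### Proof of Theorem 2

Use the same model with the vector $\mu$ in place of $A^{1/2}$. Apply Theorem 8 with $\psi(e)=e^2$, so that $a(e)=2e^2$. We have $T-\mathbb ET\to0$ in $L^2$, and $c\le\mathbb ET\le C$ by the previous proof. Thus
$$
\sqrt n\Big(\frac{\widehat{SR}_{\rm loo}}{SR}-1\Big)=-\frac{\sqrt n\,(T_{\rm loo}-T)}{2\,\mathbb ET}+o_P(1).
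$$
Since $\hat\sigma^2=\hat\sigma_\psi^2/(4T_{\rm loo}^2)$, the first claim follows.

Under (I), we show that $T_{\rm gcv}-T_{\rm loo}=o_P(n^{-1/2})$. In the notation of the proof of Proposition 7,
$$
\bar M^2(T_{\rm gcv}-T_{\rm loo})=\frac1n\sum_i(M_{ii}^2-\kappa^2)(e_i^2-T_{\rm loo})+\frac{T_{\rm loo}}n\sum_i(M_{ii}-\bar M)^2 .
$$
Since $\|\eta_i\|_2\le Cn^{-1/2}$, the last term is $O_P(1/n)$. Since $\||w^i|^2-T_{\rm loo}\|_2\le Cn^{-1/2}$, replacing $e_i^2-T_{\rm loo}$ by $g_i$ also costs $O_P(1/n)$.

On $\Omega$, Taylor expansion gives
$$
M_{ii}^2-\kappa^2=-2\kappa^3\chi_i+O\big(\min(|\chi_i|,\chi_i^2)+1/n\big).
$$
The remainder is $o(n^{-1/2})$ in $L^2$, because $\sqrt n\chi_i$ is bounded in $L^{q/2}$. It therefore suffices to show that the average of $X_i=\sqrt n\chi_ig_i$ tends to zero.

The $X_i$ are bounded in $L^{q/4}$. Since $\operatorname{tr}(G^{ij}-G^i)\le L/n$ on $\Omega$, we have $X_i-X_i^j\to0$ in probability. Independence of the coordinates gives
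$$
\mathbb E_iX_i=\sqrt n\Big(2\,w^{i\top}G^iw^i+\sum_k(\mathbb E\xi_k^4-3)\,G^i_{kk}\,(w^i_k)^2\Big)=O(\Lambda^2n^{-1/2}).
$$
Lemma 6(c) completes the proof. ∎

### Proof of Theorem 3

We view the portfolio as a regression of the constant $1$ on the returns, as in [19]. Let $\Sigma_+=\Sigma+\mu\mu^\top$, and take
$$
z_i=\Sigma_+^{-1/2}x_i,\qquad y_i=1,\qquad B=n\Sigma_+^{-1/2}Q\Sigma_+^{-1/2},\qquad w_0=0 .
$$
The moment conditions of Section 3 hold with $K+1$ in place of $K$, and we take $\vartheta_0$ accordingly. Also
$$
\operatorname{tr}\Sigma_+(\Sigma_++\lambda Q)^{-1}\le\operatorname{tr}\Sigma(\Sigma+\lambda Q)^{-1}+1,
$$
so the condition on $B$ holds with a slightly larger $\vartheta$.

Let $\nu=\mathbb Ez$. By (U), $c\le|\nu|^2\le1-c$ and $\|B\|\le Cn$. By (6), $|w|\le\sqrt L$. On $\Omega$ we have $w=\Sigma_+^{1/2}\pi$, and the two definitions of $e_i$ agree.

Put $\Psi_k(u)=\mathbb E(1-z^\top u)^k$ and $\mathcal S(m_1,m_2)=(1-m_1)/\sqrt{m_2-m_1^2}$. Then
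$$
SR=\mathcal S(\Psi_1(w),\Psi_2(w)),\qquad\Psi_2(w)-\Psi_1(w)^2=|w|^2-(\nu^\top w)^2\ge c|w|^2 .\tag{15}
$$
The estimator $\widehat{SR}_{\rm loo}$ is $\mathcal S$ evaluated at the first two empirical moments of the $e_i$.

Let $\rho_i=1-z_i^\top w=M_{ii}e_i$. The normal equations give
$$
w^\top Bw=\sum_i\rho_i(1-\rho_i),\qquad\sum_i\rho_i=\sum_i\rho_i^2+w^\top Bw=\min_u\big(|\mathbf 1-Zu|^2+u^\top Bu\big).\tag{16}
$$
Since $\Psi_2\ge1-|\nu|^2\ge c$, Proposition 7 shows that on a typical event some $e_i$ is nonzero. Then $1-\hat\mu^\top R\hat\mu=\frac1n\sum\rho_i>0$, so $R_c$ exists.

**(a)** We first show that $1/|w|=O_P(1)$. Define $t\geq0$ by $t^2=\frac1n\sum(1-e_i)^2$. By Proposition 7, $t^2=|w|^2+o_P(1)$.

Taking $u$ in (16) to be a small constant multiple of $\nu$ shows that $\frac1n\sum\rho_i\le1-c$ with probability tending to one. Since $|\rho_i-M_{ii}|\le|1-e_i|$, we then have
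$$
\frac1n\sum_i(1-M_{ii})\ge c-t,\qquad\frac1n\sum_iM_{ii}(1-M_{ii})\le C|w|^2+t+t^2 .
$$
Now $(1-M_{ii})^2=h_iM_{ii}(1-M_{ii})$. Cauchy–Schwarz gives
$$
(c-t)_+^2\le\Big(\frac1n\sum_ih_i\Big)\big(C|w|^2+t+t^2\big).
$$
As $\mathbb Eh_i\le L$, Markov's inequality gives $\limsup_n\mathbb P(|w|\le\varepsilon)\le C\varepsilon$. Together with (15) and Proposition 7, this proves consistency and the rate.

Let $q>4$. By Theorem 8, each $\Psi_k(w)$ concentrates at its mean $m_k$. By (15) and the bound just proved, $m_2-m_1^2\ge c$ for large $n$. So the deterministic polynomial
$$
\psi_n(e)=\nabla\mathcal S(m_1,m_2)\cdot(e,e^2)
$$
has bounded coefficients. The delta method and Theorem 8 give the limit law, with variance estimator $\hat\sigma^2_{\psi_n}$.

This estimator is a quadratic form in the two coefficients of $\psi_n$. Its matrix is $O_P(1)$, by Theorem 8 and polarization. We may therefore replace $(m_1,m_2)$ by the empirical moments. Up to an additive constant, the resulting polynomial is $u-\frac12\widehat{SR}_{\rm loo}u^2$ with $u=(\bar e-e)/\hat s$. This gives the stated formula.

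**(b)** Apply Proposition 7 with $\psi(e)=e$ to a second model with the same $z_i$ and $B$, but with $y=0$ and $(B+nI)w_0=n\nu$. Its solution is $nG\nu$, and the average of its $\tilde e_i$ is $-\nu^\top w/\bar M$. Thus $\nu^\top w/\bar M-n\nu^\top G\nu$ is small.

On a typical event,
$$
n\nu^\top G\nu\ge \frac{n|\nu|^4}{\nu^\top H\nu}\ge c.
$$
So on a typical event, $\nu^\top w$, $|w|$ and $SR$ are all bounded below by positive constants.

The $\rho_i$ have empirical mean $(1+\hat\mu^\top R_c\hat\mu)^{-1}$. Their empirical variance is the square of this mean times $\hat\mu^\top R_c\hat\Sigma_cR_c\hat\mu$. Hence $\widehat{SR}_{\rm gcv}$ is $\mathcal S$ evaluated at the empirical moments of $\rho_i/\kappa_c=(\bar M/\kappa_c)\tilde e_i$. Finally,
$$
n(\kappa_c-\bar M)=\operatorname{tr}Q(R_c-R)=\frac{\hat\mu^\top R_cQR_c\hat\mu}{1+\hat\mu^\top R_c\hat\mu}\in[0,1].
$$
Proposition 7 and (15) now give (b). ∎

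### Nondegeneracy under (2)

Use the lower bound on $\sigma_n^2$ in Theorem 8. Let $k_3$ and $k_4$ be the skewness and kurtosis of $z_1^\top w^1$ given $w^1$. Up to $o_P(1)$, the relevant normalized conditional variance is $(k_4-1)/4$ in Theorem 2. In Theorem 3 it is
$$
\big(1-\tfrac12k_3SR\big)^2+\tfrac14SR^2\,(k_4-1-k_3^2).
$$
Since $|k_3|\le K^3$, both are bounded below under (2). ∎

## 7. Proof of Proposition 4

**(a)** Take $Q=I$, $|\mu|=1$ and $A=\mu\mu^\top$. Compare Gaussian returns with covariances $\Sigma_0=I$ and $\Sigma_1=I+n^{-1/2}\mu\mu^\top$. The two sample laws have Kullback–Leibler divergence at most $1/4$, hence total variation distance at most $8^{-1/2}$.

Under either law, $\mu^\top\hat\Sigma\mu\le2$ with probability tending to one. On this event $\mu^\top R\mu\ge1/3$ and $|R\mu|\le1$. So for the same data the two targets satisfy
$$
\frac{SR_0^2}{SR_1^2}=1+\frac{(\mu^\top R\mu)^2}{\sqrt n\,|R\mu|^2}\ge1+\frac1{9\sqrt n}.
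$$
By Le Cam's two-point argument, every estimator has relative error at least $cn^{-1/2}$ with probability at least $1/4$ under one of the two laws.

**(b)** The effect of elliptical laws on such corrections is known; see [20, 8]. Take $p=n$, $Q=I$ and $x_i-\mu=\sqrt2\,b_i\xi_i$, with independent $b_i\sim\mathrm{Bernoulli}(1/2)$ and $\xi_i\sim\mathcal N(0,I)$. Then $\Sigma=I$, and (M) and (D) hold. Put $t=\operatorname{tr}G$, so that
$$
t\ge \frac{n^2}{\operatorname{tr}H}=\frac12+o_P(1).
$$
If $b_i=0$, then $M_{ii}=1$ and $e_i=0$. If $b_i=1$, then $M_{ii}=(1+2t)^{-1}+O_{L^2}(n^{-1/2})$, by (3) applied to $\xi_i$. Hence
$$
\bar M=\frac{1+t}{1+2t}+o_P(1),\qquad\frac{T_{\rm gcv}}{T_{\rm loo}}=\frac1{(1+t)^2}+o_P(1).
$$
By Theorem 1, $\widehat{SR}_{\rm gcv}/SR=1+t+o_P(1)\ge3/2-o_P(1)$.

**(c)** For Gaussian returns, $Q=0$, $2\le p<n$ and $A=\mu\mu^\top$, the standard partition of a Wishart matrix gives
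$$
\frac{T_{\rm gcv}}T\overset d=\frac n{(n-p)^2}\;\chi^2_{n-p+1}\cdot\mathrm{Beta}\Big(\frac{n-p+2}2,\frac{p-1}2\Big),\tag{17}
$$
with independent factors. For $p=n-1$, one factor is $\chi_2^2$, so the product cannot converge in probability to $1$.

For $p=1$ and $Q=0$, we have $T_{\rm gcv}/T=(1-1/n)^{-2}\,\frac1n\sum z_i^2$. For a fixed law of $z$, the converse to the central limit theorem shows that this is $1+O_P(n^{-1/2})$ only if $\mathbb Ez^4<\infty$. ∎

Formula (17) also shows that the second term of $\hat\sigma^2$ is needed. If $p/n\to c_0<1$, it gives the limiting variance $\frac12+\frac{c_0}{1-c_0}$ in Theorem 2. The first term of $\hat\sigma^2$, which is the usual cross-validation variance estimate, tends to $\frac12$. At $p=n/2$ it is too small by a factor of three.

## References

1. X. Meng, Y. Cao, W. Wang. Estimation of out-of-sample Sharpe ratio for high dimensional portfolio optimization. arXiv:2406.03954.
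2. F. Rubio, X. Mestre, D. Palomar. Performance analysis and optimal selection of large mean-variance portfolios under estimation risk. arXiv:1110.3460.
3. P. Patil, Y. Wei, A. Rinaldo, R. Tibshirani. Uniform consistency of cross-validation estimators for high-dimensional ridge regression. AISTATS, 2021.
4. P. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. arXiv:2008.11840.
5. T. Misiakiewicz, B. Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938.
6. T. Stark, N. Dörnemann. Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087.
7. K. Rahnama Rad, W. Zhou, A. Maleki. Error bounds in estimating the out-of-sample prediction error using leave-one-out cross validation in high-dimensions. arXiv:2003.01770.
8. T. Lu, G. Goodhill, H. Hu. Optimal spectral shrinkage via Krylov approximation. arXiv:2611.02122.
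9. B. Kelly, S. Malamud, M. Pourmohammadi, F. Trojani. Universal portfolio shrinkage. NBER working paper.
10. R. Kan, X. Wang, X. Zheng. In-sample and out-of-sample Sharpe ratios of multi-factor asset pricing models. *J. Financial Economics*, 2024.
11. M. Austern, W. Zhou. Asymptotics of cross-validation. arXiv:2001.11111.
12. P. Bayle, A. Bayle, L. Janson, L. Mackey. Cross-validation confidence intervals for test error. arXiv:2007.12671.
13. B. Fava. Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.
14. S. Park, E. R. Lee. Single-fit inference for the realized prediction error of a logistic model with many predictors. arXiv:2611.25395.
15. Z. Bai, J. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.
16. N. Srivastava, R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.*, 2013.
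17. P. Yaskov. Lower bounds on the smallest eigenvalue of a sample covariance matrix. *Electron. Commun. Probab.*, 2014.
18. O. Bousquet, Y. Klochkov, N. Zhivotovskiy. Sharper bounds for uniformly stable algorithms. COLT, 2020.
19. M. Britten-Jones. The sampling error in estimates of mean-variance efficient portfolio weights. *J. Finance*, 1999.
20. N. El Karoui. High-dimensionality effects in the Markowitz problem and other quadratic programs with linear constraints: risk underestimation. *Ann. Statist.*, 2010.
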